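\documentclass{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{{\rm tr}}
\def\Ad{{\rm Ad}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\NN{{\cal N}}
\begin{document}
\title{\bf INTEGRATION AND GLOBAL EXISTENCE OF THE $\NN$ BODY DYNAMICS
IN 2+1 DIMENSIONAL GRAVITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reduced dynamics of $\NN$ particles in $2+1$ dimensional gravity in the
maximally slicing gauge is integrated for any $\NN$ and without restriction
to small velocities. A canonical transformation turns positions and momenta
into $\NN$ fixed straight lines in Minkowski space. One coefficient of the
mapping function at infinity gives a complete integral of the
Hamilton-Jacobi equation, regular on the whole covering of configuration
space. We prove a bound on the velocities which is uniform up to collisions.
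As a consequence a solution exists for all times unless the internal angular
momentum of some cluster vanishes, and this happens only on a countable union
of hypersurfaces. For non zero total angular momentum the only singularities
are collisions.
\end{abstract}

\section{Introduction}

Point particles coupled to gravity in 2+1 dimensions \cite{DJH} move in a
space-time which is flat away from their world lines, and still their
relative motion is far from trivial. For open universes the maximally slicing
gauge \cite{BCV,welling} reduces this motion to a Riemann-Hilbert problem;
its ADM form was worked out in \cite{MS}. Cantini, Menotti and Seminara
\cite{CMS} showed that the reduced equations are hamiltonian, assuming for
more than three particles a conjecture of Polyakov. The conjecture was later
proved in \cite{CMS1,CMS2,TZ}; the regularity in the parameters which these
proofs require is discussed further in \cite{menotti}.

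Much less is known about the flow of this Hamiltonian. It has been integrated
in canonical form for two bodies \cite{CMS} and, by Ciafaloni and Munier
\cite{CM}, for three bodies to lowest order in the velocities. We know of no
result on the existence of its solutions for all times when $\NN\geq3$. Here
we solve the first problem for all $\NN$, and the second for all $\NN$ and
almost all initial data.

In sect.2 we recall the Hamiltonian and check that it is analytic on the
whole phase space, also where the apparent singularities meet each other, the
particles or infinity. In sect.3 we attach to each state $\NN$ time-like
lines in Minkowski space, through the map to cartesian coordinates of
\cite{BCV,welling}.

In sect.4 we prove that the passage to these lines is a canonical
transformation. Holonomy variables and their symplectic structure are well
known from the polygon and Chern-Simons approaches
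\cite{wael,matschull,MeS}. What is new is the exact identity which relates
them to the ADM variables $z_n,P_n$. In sect.5 we deduce from it a global
complete integral of the Hamilton-Jacobi equation; for closed empty universes
an analogous role is played by the solution of Moncrief \cite{moncrief}. In
sect.6 we show that every trajectory solves Einstein's equations. This
recovers the result of \cite{CMS,CMS2} at all points of phase space, without
using the Polyakov relation.

In sect.7 we bound the velocities, and in the last section we prove the
global existence theorem. Global foliations by surfaces of constant mean
curvature are known for closed universes, empty \cite{AMT} or with particles
of cone angle less than $\pi$ \cite{CT}. These results do not apply here,
where the slices are open and all cone angles but at most one exceed $\pi$.
Our theorem is the analogue of the improbability of collisions in the
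newtonian problem \cite{saari}, with the difference that non-collision
singularities, which do occur there \cite{xia}, are excluded as soon as the
total angular momentum is not zero.

Some questions remain open. For zero total angular momentum there is one
instant at which we cannot exclude a non-collision singularity. We do not
prove that the shape of the configuration has a limit at large times, and we
do not treat the quantum problem.

\section{The reduced Hamiltonian}

We follow the conventions of \cite{CMS,CMS2}. The metric is
\be\label{ADM}
ds^2=-N^2dt^2+e^{2\sigma}|dz+N^zdt|^2 .
\ee
There are $\NN\geq2$ particles of masses $4\pi\mu_n$, and the total energy is
$4\pi\mu$. These are fixed parameters, subject only to
\be
\mu_n>0,\qquad \kappa\equiv\mu-\sum_n\mu_n>0,\qquad \alpha\equiv1-\mu>0 .
\ee
The configuration space ${\cal C}$ consists of $\NN$ distinct points $z_n$
modulo translations, which we fix by $\sum z_n=0$. The phase space ${\cal P}$
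is obtained by adding momenta $P_n$, not all zero, with $\sum P_n=0$. It has
real dimension $4\NN-4$ and symplectic potential
$\Theta=2\,\Re\sum P_ndz_n$. The diffeomorphism constraint gives
$\pi^{\bar z}_{~z}=-q/2\pi$, with
\be
q(z)=\sum_n\frac{P_n}{z-z_n}=\frac{D}{z^2}+O(z^{-3}),\qquad D=\sum_nP_nz_n .
\ee
In terms of $u=2\sigma+\ln16\pi^2$ and $\rho=|q|^2e^{-u}$ the hamiltonian
constraint is
\be\label{constraint}
\partial\bar\partial u=-2\rho-\pi\sum_n\mu_n\delta^2(z-z_n),\qquad
u=-\mu\ln|z|^2+H+o(1)\quad(z\to\infty),
\ee
with $u+\mu_n\ln|z-z_n|^2$ continuous at $z_n$. Up to an additive constant,
$H$ is the Hamiltonian $\ln s^2$ of \cite{CMS} in the frame which does not
rotate at infinity. With $z'_n=z_n-z_1$ the equations of motion are
\be\label{hamilton}
\dot z'_n=\frac{\partial H}{\partial P_n},\qquad
\dot P_n=-\frac{\partial H}{\partial z'_n},\qquad n=2,\dots,\NN .
\ee

We use the theorem of Picard, in the form given in \cite{troyanov}. Given
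finitely many points of the sphere and orders $\beta_j>-1$ with
$\sum\beta_j<-2$, there is exactly one conformal metric of curvature $-4$
which, in a local coordinate $\zeta$ at each point, is
$|\zeta|^{2\beta_j}|d\zeta|^2$ times a positive continuous function.
Eq.(\ref{constraint}) says that $\rho|dz|^2$ is such a metric. Its order is
${\rm ord}\,q+\mu_n$ at $z_n$, ${\rm ord}\,q$ at the other zeros of $q$, and
$j-\mu$ at infinity if $q\sim z^{-2-j}$. The orders add up to $-2-\kappa$, so
$u$ exists and is unique at every point of ${\cal P}$. By uniqueness
\be\label{scaling}
H(\lambda z_n,\lambda'P_n)=H(z_n,P_n)+\mu\ln|\lambda|^2+\ln|\lambda'|^2 .
\ee

To see that $H$ is analytic we avoid any reference to the zeros of $q$. Put
$u=v-\sum\mu_n\ln|z-z_n|^2-\kappa\ln(1+|z|^2)$ and
$\Delta_S=(1+|z|^2)^2\partial\bar\partial$. Then $H=v(\infty)$, and on the
sphere
\be\label{veq}
\Delta_Sv=\kappa-we^{-v},\qquad
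w=2|q|^2(1+|z|^2)^{\kappa+2}\prod_n|z-z_n|^{2\mu_n}.
\ee
The weight $w$ is $O(|z-z_n|^{2\mu_n-2})$ at $z_n$ and $O(|z|^{2\mu})$ at
infinity. Hence $w\in L^p(S^2)$ for $p>1$ close to $1$, and
$v\in W^{2,p}\subset C^0$. The linearized operator
\be\label{lin}
\Delta_S-we^{-v}:\ W^{2,p}(S^2)\to L^p(S^2)
\ee
is Fredholm of index zero. It is injective because $w\geq0$, $w\not\equiv0$,
and so it is invertible.

Near a configuration $z^0_n$ pull back (\ref{veq}) by
$z\to z+\sum\chi_n(z)(z_n-z_n^0)$, where the $\chi_n$ are cutoff functions
with disjoint compact supports, equal to $1$ near $z^0_n$. The weight becomes
a fixed $L^p$ function times a bounded function analytic in $(z_n,P_n)$, and
the coefficients of the laplacian are analytic as well. By the implicit
function theorem $H$ is real analytic on all of ${\cal P}$. By interior
elliptic estimates the same holds for $u$ and its derivatives away from the
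particles.

Eqs.(\ref{hamilton},\ref{scaling}) give $\dot D=\alpha$. Thus $\Im D$, which
is proportional to the total angular momentum, is conserved. We put
$\tau=\Re D/\alpha$ and choose the origin of time so that $t=\tau$.

We shall need the Green function of (\ref{lin}) with pole at infinity,
\be\label{Leq}
\partial\bar\partial L=2\rho L,\qquad L=\ln|z|^2+O(1)\quad(z\to\infty).
\ee
It exists and is unique among the functions continuous in the plane, as one
sees by solving for $L-\ln(1+|z|^2)$ with (\ref{lin}). The maximum principle
gives $L\geq0$. Harnack's inequality, which holds for potentials in $L^p$
with $p>1$, then gives $L>0$. Green's formula reads
$\pi\varphi(\infty)=\int L(2\rho-\partial\bar\partial)\varphi\,d^2z$ for
$\varphi\in W^{2,p}$. We apply it to $\varphi=1$ and to the variation of $u$
under a change of the $P_n$, and obtain
\be\label{velocity}
\frac2\pi\int L\rho\,d^2z=1,\qquad
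\dot z_n-\dot z_m=\frac2\pi\int Le^{-u}\bar q
\left(\frac1{z-z_n}-\frac1{z-z_m}\right)d^2z .
\ee

\section{Monodromies and cartesian coordinates}

Locally $\rho=|f'|^2/(1-|f|^2)^2$, where the mapping function $f$ is
holomorphic, $|f|<1$, and $f$ is unique up to $SU(1,1)$. At a point of order
$\beta$ one can choose $f$ equal to $\zeta^{\beta+1}$ times a non vanishing
holomorphic function (\cite{CMS2}, sect.3). Define the column vector
$\Psi=(\psi_1,\psi_2)^T$ by $\psi_1=\sqrt{q/f'}$, $\psi_2=f\psi_1$. The zeros
of $f'$ cancel those of $q$. Hence $\Psi$ is holomorphic and $\psi_1\neq0$
away from the particles, the monodromies of $\Psi$ lie in $SU(1,1)$, and
\be\label{spinor}
\det(\Psi,\Psi')=q,\qquad |\psi_1|^2-|\psi_2|^2=e^{u/2}.
\ee
Near $z_n$, with $\zeta=z-z_n$,
\be\label{local}
\Psi=U_n\begin{pmatrix}\zeta^{-\mu_n/2}A_n(\zeta)\\
\zeta^{\mu_n/2}B_n(\zeta)\end{pmatrix},\qquad U_n\in SU(1,1),
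\ee
with $A_n,B_n$ holomorphic and $A_n(0)\neq0$. We fix the $SU(1,1)$ freedom
completely by requiring that, for large $z$ near the positive real axis,
\be\label{infinity}
\psi_1=z^{-\mu/2}(a+O(1/z)),\qquad \psi_2=z^{\mu/2-1}(c+O(1/z)),\qquad a>0,
\ee
where the brackets are holomorphic at infinity. Then $f\approx Cz^{-\alpha}$
with $C=c/a$, and (\ref{spinor}) gives
\be\label{ac}
a=e^{H/4},\qquad D=-\alpha ac=-\alpha e^{H/2}C .
\ee

Differentiating (\ref{spinor}) one finds that the $SU(1,1)$ matrix
$F=e^{-u/4}\left(\begin{smallmatrix}\psi_1&\bar\psi_2\\
\psi_2&\bar\psi_1\end{smallmatrix}\right)$ obeys
\be\label{frame}
F^{-1}dF=\begin{pmatrix}\omega&\bar qe^{-u/2}d\bar z\\
qe^{-u/2}dz&-\omega\end{pmatrix},\qquad
\omega=\frac14(\partial u\,dz-\bar\partial u\,d\bar z).
\ee
The coefficients are analytic in $(z_n,P_n)$. So are the solution normalized
at a base point and its monodromies. The monodromies around $z_n$ and
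infinity have distinct eigenvalues and can be diagonalized analytically. Thus
$\Psi$ and $U_n$ are analytic in $(z_n,P_n)$, and by Cauchy's formula so are
$A_n,B_n,a,c$.

Take a base point $z_*$ far out on the positive real axis and join it to the
$z_n$ by disjoint paths $\Gamma_n$. Let $\gamma_n$ be the loop which follows
$\Gamma_n$, turns once counterclockwise around $z_n$ and comes back. We label
the particles so that $\gamma_1\cdots\gamma_\NN$ is a large counterclockwise
circle. The paths are carried along continuously when the particles move, so
from now on we work on the universal covering $\tilde{\cal C}$ of ${\cal C}$
and on the connected phase space $\tilde{\cal P}$ above it. Along $\gamma_n$
we have $\Psi\to g_n\Psi$. With $h_n=g_1\cdots g_n$, $h_0=1$, and
$\sigma_3={\rm diag}(1,-1)$,
\be\label{R}
g_n\ \hbox{is conjugate in $SU(1,1)$ to}\ e^{-i\pi\mu_n\sigma_3},\qquad
h_\NN=e^{-i\pi\mu\sigma_3}.
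\ee
We call ${\cal R}$ the set of all $g=(g_1,\dots,g_\NN)$ which obey (\ref{R}).

Identify Minkowski space with $su(1,1)$, with scalar product
$\langle\xi,\xi'\rangle=\frac18\tr\,\xi\xi'$. Then $\Ad g_n$ is the rotation
by $2\pi\mu_n$ about a unit time-like vector $v_n$. The $v_n$ cannot all
coincide, since the trace of $h_\NN$ would then be $2\cos\pi\sum\mu_n$. For a
variation $\delta g_n=[b_n,g_n]$ inside the conjugacy classes put
\be\label{theta}
\xi_n=h_n^{-1}\delta h_n,\qquad
\theta_n=\xi_{n-1}-\xi_n=(1-\Ad g_n^{-1})(\xi_{n-1}+b_n).
\ee
By induction on $n$, such variations correspond one to one to arbitrary
vectors $\theta_n\in v_n^\perp$, and $\xi_\NN=-\sum\theta_n$. The planes
$v_n^\perp$ span Minkowski space. Hence ${\cal R}$ is an analytic manifold of
dimension $2\NN-3$, and
\be\label{tangent}
T_g{\cal R}=\Big\{(\theta_n):\ \theta_n\in v_n^\perp,\ \sum\theta_n=0\Big\}.
\ee
Every covector has the form
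\be\label{p}
p(\theta)=\sum_n\tr\,\theta_nX_n ,
\ee
where the points $X_n$ are determined up to shifts along $v_n$ and a common
translation. {\it A point of $T^*{\cal R}$ is therefore a set of $\NN$
time-like lines $X_n+\mathbb Rv_n$ obeying (\ref{R}), modulo translations.}

To attach such lines to a state, put
\be\label{Omega}
\Omega=\begin{pmatrix}-\psi_1\psi_2&\psi_1^2\\-\psi_2^2&\psi_1\psi_2
\end{pmatrix},\qquad Z=\frac1{\pi i}\int^z\Omega\,dz=X+i\tilde X,\qquad
X,\tilde X\in su(1,1).
\ee
One has $\det(\Psi,\xi\Psi)=\tr\,\xi\Omega$ for any matrix $\xi$, and
$\Omega\to h\Omega h^{-1}$ when $\Psi\to h\Psi$ with $\det h=1$. By this
covariance it is enough to compute at a point where $F=1$, and we get
\be\label{dX}
dX=\frac{e^{u/2}}{2\pi}F\begin{pmatrix}0&-i\,dz\\ i\,d\bar z&0\end{pmatrix}
F^{-1},\qquad \langle dX,dX\rangle=e^{2\sigma}|dz|^2 .
\ee
The unit normal is ${\bf n}=-2iF\sigma_3F^{-1}$. Moreover
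$\partial\bar\partial X=0$ and
$2\langle\partial X,\partial{\bf n}\rangle=-q/2\pi=\pi^{\bar z}_{~z}$. So $X$
is a maximal surface which carries the given ADM data; eq.(\ref{Omega}) is
its Weierstrass representation \cite{kobayashi,BCV}.

Since $\Omega=O(|\zeta|^{-\mu_n})$, $Z$ has a limit $Z_n$ along $\Gamma_n$,
and we take for $X_n$ the corresponding limit of $X$. Along $\gamma_n$,
\be\label{affine}
X\to X_n+\Ad g_n\,(X-X_n).
\ee
Through (\ref{p}) we have now defined an analytic map
\be
\Phi:\ \tilde{\cal P}\to\mathbb R^2\times T^*{\cal R},\qquad
(z_n,P_n)\mapsto(\tau,H,g,p).
\ee

\section{Canonical nature of the monodromy map}

In this section we prove that {\it at every point of $\tilde{\cal P}$}
\be\label{main}
\Theta=2\,d\tau-\tau\,dH+p\,dg ,
\ee
{\it where $p\,dg$ is the canonical one-form of $T^*{\cal R}$. The map $\Phi$
is a local symplectic diffeomorphism, and the equations of motion become}
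\be\label{free}
\dot\tau=1,\qquad \dot H=0,\qquad \dot g=0,\qquad \dot p=0 .
\ee

The argument is of the same kind as the proof of Riemann's bilinear
relations. Let $\delta$ be the derivative along a tangent vector to
$\tilde{\cal P}$, taken at fixed $z$, and consider
\be
\eta(z)=\det(\Psi,\delta\Psi).
\ee
If $\Psi$ is replaced by $h\Psi$, with $h\in SU(1,1)$ depending on the state,
then
\be\label{jump}
\eta\to\eta+\tr(h^{-1}\delta h\,\Omega).
\ee
We integrate $\eta\,dz$ along $\gamma_1\cdots\gamma_\NN$ in two ways.

As $\delta h_\NN=0$, $\eta$ is single valued on a large circle. By
(\ref{infinity}) it equals $(a\,\delta c-c\,\delta a)/z+O(z^{-2})$ there, and
the integral is $2\pi i(a\,\delta c-c\,\delta a)$.

Now follow the loops one after the other. Near $z_n$, eq.(\ref{local}) shows
that $\delta\Psi$ is $-\Psi'\delta z_n$ plus terms of order
$|\zeta|^{-\mu_n/2}$ which come from $\delta U_n,\delta A_n,\delta B_n$. By
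(\ref{spinor})
\be
\eta=-\frac{P_n\delta z_n}{\zeta}+O(|\zeta|^{-\mu_n}),
\ee
and by (\ref{jump}) this holds on every branch. A small circle around $z_n$
thus contributes $-2\pi iP_n\delta z_n$ in the limit of zero radius. On the
way in along $\Gamma_n$ the branch is $h_{n-1}\Psi$, and on the way out it is
$h_n\Psi$. By (\ref{jump}) these two pieces add up to
\be
\int_{\Gamma_n}\tr[(\xi_{n-1}-\xi_n)\Omega]\,dz
=\pi i\,\tr[\theta_n(Z_n-Z(z_*))].
\ee
The term $Z(z_*)$ drops out of the sum over $n$ because $\sum\theta_n=0$.
Equating the two evaluations we reach
\be\label{complex}
\sum_nP_n\delta z_n=c\,\delta a-a\,\delta c+\frac12\sum_n\tr\,\theta_nZ_n .
\ee
By (\ref{ac}), $c\,\delta a-a\,\delta c=\delta D/\alpha-D\,\delta H/2\alpha$.
The trace form is real on $su(1,1)$, so
$\Re\tr\,\theta_nZ_n=\tr\,\theta_nX_n$. Twice the real part of
(\ref{complex}) is therefore (\ref{main}).

It follows that $d\Theta$ is the pull back by $\Phi$ of
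$dH\wedge d\tau+dp\wedge dg$. Since $d\Theta$ is non degenerate, the
differential of $\Phi$ is injective. The target has dimension
$2+2(2\NN-3)=4\NN-4$, so $\Phi$ is a local diffeomorphism. In the new
variables $H$ is the momentum conjugate to $\tau$, and (\ref{free}) follows.

Thus $H,g,p$ are $4\NN-5$ everywhere independent constants of motion, and the
$2\NN-2$ constants $H,g$ are in involution. They are single valued on
$\tilde{\cal P}$. On ${\cal P}$ they are subject to the action of the braid
group, as observed for three slow particles in \cite{CM}.

\section{Solution of the Hamilton-Jacobi equation}

We now prove the following global statement. {\it There is a connected
component ${\cal R}_0\simeq S^{2\NN-3}$ of ${\cal R}$ such that
$(z_n,P_n)\mapsto(z_n,H,g)$ is an analytic diffeomorphism of $\tilde{\cal P}$
onto $\tilde{\cal C}\times\mathbb R\times{\cal R}_0$. In these variables $C$
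depends only on $z_n$ and $g$, it is holomorphic in the $z_n$, and}
\be\label{W}
W(z_n;E,g)=-2e^{E/2}\,\Re C(z_n,g)
\ee
{\it is a complete integral of $H(z_n,\partial W/\partial z_n)=E$, non
degenerate everywhere.}

For fixed positions, and after dividing by rotations, the first assertion is
the parametrization of compact components of monodromies found by Deroin and
Tholozan \cite{DT}. We give a short proof of the form we need.

Suppose that $\Psi$ and $\hat\Psi$ have the same point of $\tilde{\cal C}$,
the same $H$ and the same $g$. In (\ref{local}) we can use the same $U_n$ for
both. Then $\det(\Psi,\hat\Psi)$ is single valued, equals
$A_n\hat B_n-B_n\hat A_n$ near $z_n$, and is $O(1/z)$ at infinity. Hence it
vanishes, and $\hat\Psi=k\Psi$. The function $k$ is single valued and
holomorphic, equals $\hat A_n/A_n$ near $z_n$ and tends to $1$ at infinity.
So $k=1$, and the momenta coincide by (\ref{spinor}). The same reasoning
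applied to $\det(\Psi,\delta\Psi)$ shows that $\delta z_n=\delta H=\delta g=0$
implies $\delta P_n=0$.

By (\ref{scaling}), for fixed positions the level $H=E$ is a sphere
$S^{2\NN-3}$. We have shown that $g$ is an injective immersion of this sphere
into a manifold of the same dimension. It is therefore a diffeomorphism onto
a connected component, which by continuity depends neither on the positions
nor on $E$. This proves the first assertion.

Multiplying all $P_n$ by a positive number changes neither $f$ nor $g$, so
$C$ does not depend on $H$. At fixed $H=E$ and $g$, eq.(\ref{complex})
reduces to $\sum P_ndz_n=-e^{E/2}dC$. Hence $C$ is holomorphic in the
positions, and
\be\label{PC}
P_n=-e^{E/2}\frac{\partial C}{\partial z_n}=\frac{\partial W}{\partial z_n}.
\ee
The first equality is the counterpart of a familiar formula of the theory of
isomonodromic deformations \cite{JMU}. The mixed hessian of $W$ is the
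jacobian of $(E,g)\mapsto P$, which we have seen to be invertible. This
completes the proof.

By (\ref{ac}) $W=2\tau$, and at fixed $z_n$ and $E$ eq.(\ref{main}) gives
$p=-d_gW$. The trajectory with constants $E,g,p$ is then a branch of
solutions of
\be\label{solution}
\Re C(z_n,g)=-e^{-E/2}\,t,\qquad d_g\,\Re C(z_n,g)=\tfrac12e^{-E/2}\,p .
\ee
These are $2\NN-2$ real equations for the $2\NN-2$ real coordinates of the
particles. Their jacobian never vanishes, because both $(z_n,E,g)$ and
$(\tau,p,E,g)$ are local coordinates on $\tilde{\cal P}$. The dynamics is
thus reduced to the single function $C$, which is defined by the static
problem (\ref{constraint}); we have no closed form for it in general.

From (\ref{ac},\ref{PC}) we have $\sum z_n\partial C/\partial z_n=\alpha C$.
For two particles this forces $C\propto(z'_2)^\alpha$, and then
$z'_2\propto(\alpha t+i\,\Im D)^{1/\alpha}$, which is the solution of
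\cite{BCV,CMS}.

\section{Reconstruction of the space-time}

We show next that {\it every solution of (\ref{hamilton}) gives a solution
(\ref{ADM}) of Einstein's equations, with lapse $N=L/4\pi>0$}.

Since $g$ and $p$ are constant, we can choose the integration constant in
$X(z,t)$, smoothly in $t$, so that the lines $X_n+\mathbb Rv_n$ stay fixed.
The Poincar\'e monodromies (\ref{affine}) depend only on these lines and so
do not depend on time. Consequently $N=-\langle\dot X,{\bf n}\rangle$ is
single valued. It is the normal velocity of a family of maximal surfaces, and
so it obeys their Jacobi equation, which in our notation is
$\partial\bar\partial N=2\rho N$.

Near $z_n$, eq.(\ref{local}) gives ${\bf n}\to v_n$ and
\be
\dot X=\dot X_n-\dot z_n\partial X-\dot{\bar z}_n\bar\partial X
+O(|\zeta|^{1-\mu_n}).
\ee
The two middle terms are tangent to the surface. Hence $N$ is continuous at
$z_n$, the Jacobi equation holds across that point, and
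$\dot X_n=N(z_n)v_n$.

At infinity $\dot a=0$ and $a\dot c=-1$ by (\ref{ac}). Thus
$\dot\Omega=\sigma_3/z$ up to terms of order $|z|^{-1-\mu}$ and
$|z|^{-1-\alpha}$, which are integrable. With
${\bf n}_\infty=-2i\sigma_3$ we obtain
\be
\dot X=\frac{\ln|z|^2}{4\pi}\,{\bf n}_\infty+O(1),\qquad
{\bf n}={\bf n}_\infty+O(|z|^{-\alpha}).
\ee
The uniqueness of the solution of (\ref{Leq}) gives $N=L/4\pi$. The
tangential part of $\dot X$ is bounded, so $N^z=O(|z|^\mu)$ and the frame
does not rotate at infinity.

As $N>0$, the map $(t,z)\mapsto X$ is a local diffeomorphism away from the
particles. The pull back of the Minkowski metric is flat and has the form
(\ref{ADM}), with the prescribed $\sigma$ and $\pi^{\bar z}_{~z}$. Each
particle moves along a fixed time-like line, and the holonomy around it is
the rotation by $2\pi\mu_n$ about that line. These are Einstein's equations
for spinless point sources \cite{DJH}.

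\section{A bound on the velocities}

Let $R=\max|z_n|$. Below $K$ denotes positive constants which depend only on
$\mu$ and the $\mu_n$. We prove that {\it at every point of ${\cal P}$ with
$D\neq0$}
\be\label{bound}
|\dot z_n|\leq K\frac{R}{|D|},\qquad |D|\leq\alpha e^{H/2}R^\alpha .
\ee
No lower bound on the mutual distances is assumed.

Both inequalities are invariant under the scalings (\ref{scaling}), so we can
take $R=1$ and $H=0$. Then $|D|=\alpha|C|$.

We begin with the region outside the particles. The function $z^\alpha f$ is
single valued and holomorphic for $|z|>1$, and takes the value $C$ at
infinity. Since $|f|<1$, the maximum principle gives $|z^\alpha f|\leq1$. In
particular $|C|\leq1$, which is the second inequality. Cauchy's estimates
give
\be\label{tail}
\rho\leq K|z|^{-2-2\alpha}\qquad(|z|\geq2).
\ee
The function $z^{\alpha+1}f'$ is also holomorphic for $|z|>1$, with value
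$-\alpha C$ at infinity. The mean of its squared modulus on any circle
$|z|=r>1$ is thus at least $\alpha^2|C|^2$. Since $\rho\geq|f'|^2$,
\be\label{lower}
\int_{3<|z|<4}\rho\,d^2z\geq|C|^2/K .
\ee

This controls the lapse. By (\ref{tail}) and Harnack's inequality for
(\ref{Leq}), $\max L\leq K\min L$ on $3\leq|z|\leq4$. The normalization in
(\ref{velocity}) together with (\ref{lower}) gives $L\leq K/|C|^2$ on this
annulus. Now $L$ is subharmonic in the disk $|z|<3$, and $L-\ln|z/3|^2$ is
subharmonic and bounded outside it. Using $|C|\leq1$ we get in the whole
plane
\be\label{lapse}
L\leq\frac K{|C|^2}\,\ln(2+|z|).
\ee

We turn to the conformal factor. Introduce the positive measure
\be
dm=\Big(\frac2\pi\rho+\sum_n\mu_n\delta^2(z-z_n)\Big)d^2z .
\ee
Integrating (\ref{veq}) over the sphere gives $\int\rho\,d^2z=\pi\kappa/2$,
so $m$ has total mass $\mu$. For any $R$ and $H$,
\be\label{potential}
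u(z)=H-\int\ln|z-y|^2\,dm(y),
\ee
because the difference of the two sides is harmonic and tends to zero at
infinity. In the continuous part of $m$ we use $|z-y|\leq(1+|z|)(1+|y|)$. By
(\ref{tail}) $\int\ln(1+|y|)\,dm\leq K$, and so
\be\label{conformal}
e^{-u}\leq K(1+|z|)^{2\kappa}\prod_n|z-z_n|^{2\mu_n}.
\ee

Finally we apply Schwarz's inequality to (\ref{velocity}):
\be
|\dot z_n-\dot z_m|^2\leq\frac2\pi\int Le^{-u}
\left|\frac1{z-z_n}-\frac1{z-z_m}\right|^2d^2z .
\ee
By (\ref{lapse},\ref{conformal}) the integrand is at most
$K|C|^{-2}(|z-z_n|^{2\mu_n-2}+|z-z_m|^{2\mu_m-2})$ for $|z|\leq3$, and at
most $K|C|^{-2}|z|^{2\mu-4}\ln|z|$ for $|z|\geq3$. Both bounds are
integrable, uniformly in the positions, since $\mu_n,\mu_m>0$ and $\mu<1$.
Hence $|\dot z_n-\dot z_m|\leq K/|C|$, and with $\sum z_n=0$ we obtain
(\ref{bound}).

\section{Collisions and global existence}

For a loop $\gamma$ which avoids the particles let $g_\gamma$ be the
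monodromy of $\Psi$, and put
\be\label{J}
J_\gamma=\tr\Big[(g_\gamma-g_\gamma^{-1})\oint_\gamma dX\Big].
\ee
This depends only on the conjugacy class of the Poincar\'e monodromy along
$\gamma$. By sect.6, $J_\gamma$ and $\tr\,g_\gamma$ are conserved when
$\gamma$ is carried along with the particles. For elliptic $g_\gamma$,
$J_\gamma$ is proportional to the translation along the axis of rotation,
i.e. to the internal angular momentum of the enclosed cluster \cite{DJH}. For
a large circle (\ref{infinity},\ref{Omega}) give
$J_\infty=8\sin(\pi\mu)\,\Im D/\alpha$. The result of this section is the
following.

\medskip\noindent
{\it (i) Suppose that a solution cannot be continued beyond a finite time
$T$, and that $D(T)\neq0$. Then all $z_n(t)$ have finite limits as $t\to T$,
and at least two of the limits coincide. For each group of two or more
particles with a common limit, a small circle $\gamma$ around that limit has
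elliptic monodromy and $J_\gamma=0$.}

\smallskip\noindent
{\it (ii) If $J_\gamma\neq0$ for every simple loop which encloses at least
two particles, the solution exists for all $t\in\mathbb R$.}

\smallskip\noindent
{\it (iii) The initial data which violate the hypothesis of (ii) lie in a
countable union of real analytic hypersurfaces, and so have measure zero.}
\medskip

Here $D(T)=\alpha T+i\,\Im D$. It can vanish only if $T=0$ and the total
angular momentum is zero.

We prove (i). Near $T$ the modulus of $D$ is bounded below. By (\ref{bound})
and Gronwall's lemma $R$ stays bounded, hence so do the velocities, and the
$z_n$ converge. If the limits were distinct, the positions would stay in a
compact subset of ${\cal C}$. The level of $H$ above such a set is compact by
(\ref{scaling}), and the solution could be continued. Thus some group $I$ of
at least two particles tends to a point $z_0$, while the others stay away
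from it.

For $t$ close to $T$ no particle crosses a fixed small circle $\gamma$ around
$z_0$, so that $J_\gamma$ and $\tr\,g_\gamma$ are constant. Given a small
$\epsilon$, take $t$ so close to $T$ that the particles of $I$ lie within
$\epsilon^2$ of $z_0$. All circles $|z-z_0|=r$ with $\epsilon^2<r<\epsilon$
are then homotopic to $\gamma$. Let $\ell(r)=\oint\sqrt\rho\,|dz|$ on such a
circle. Schwarz's inequality gives
\be
\int_{\epsilon^2}^{\epsilon}\ell(r)^2\,\frac{dr}r\leq
2\pi\int\rho\,d^2z=\pi^2\kappa ,
\ee
and we can choose $r$ with $\ell^2\leq\pi^2/\ln(1/\epsilon)$.

We compute the two invariants on this circle, in the Lorentz frame in which
$F=1$ at the starting point. The diagonal part of (\ref{frame}) is imaginary,
and by (\ref{constraint}) $\oint\omega=-i\pi m_r$, where $m_r$ is the
$m$-measure of the enclosed disk. The off diagonal entries have modulus
$\sqrt\rho\,|dz|$. Hence $F$ and $F^{-1}$ are bounded along the circle,
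uniformly in $\epsilon$, and
\be
g_\gamma=e^{-i\pi m_r\sigma_3}+O(\ell),\qquad
0<\sum_{n\in I}\mu_n\leq m_r\leq\mu<1 .
\ee
Letting $\epsilon\to0$ we find $|\tr\,g_\gamma|<2$. Jensen's inequality
applied to (\ref{potential}) gives
\be
e^{u(z)/2}\leq\frac{e^{H/2}}\mu\int|z-y|^{-\mu}\,dm(y).
\ee
Since $\mu<1$, the integral of $|z-y|^{-\mu}$ over the circle is at most
$Kr^\alpha$, whatever $y$. By (\ref{dX},\ref{J}) we have
$|J_\gamma|\leq Ke^{H/2}\epsilon^\alpha$. As $J_\gamma$ does not depend on
$\epsilon$, it vanishes. The same argument works backwards in time.

Under the hypothesis of (ii), $J_\infty\neq0$ and so $D$ never vanishes. A
finite end of the interval of existence would then contradict (i). This
proves (ii).

We come to (iii). There are countably many homotopy classes of loops, and
each $J_\gamma$ is analytic on the connected manifold $\tilde{\cal P}$. It is
therefore enough to show that $J_\gamma\not\equiv0$ for a simple loop which
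encloses $k\geq2$ particles. For $k=\NN$ this is clear from the value of
$J_\infty$. For $k<\NN$ we choose the labels and the paths so that
$\gamma=\gamma_1\cdots\gamma_k$. Then
\be
\oint_\gamma dX=\sum_{n\leq k}(\Ad h_{n-1}-\Ad h_n)(X_n-X(z_*)).
\ee
With $Y=h_k-h_k^{-1}$ this gives $J_\gamma=p(\theta^\gamma)$, where
\be
\theta^\gamma_n=h_{n-1}^{-1}Yh_{n-1}-h_n^{-1}Yh_n\quad(n\leq k),\qquad
\theta_n^\gamma=0\quad(n>k).
\ee
By (\ref{tangent}) $\theta^\gamma$ is a vector field on ${\cal R}$.

Suppose $J_\gamma\equiv0$. Since $\Phi$ is an open map, $\theta^\gamma$
vanishes on ${\cal R}_0$, i.e. $Y$ commutes with $g_1,\dots,g_k$. Thus at each
point $Y=0$ or $v_1=v_2$, and by analyticity one of the two holds on all of
${\cal R}_0$.

In the first case $h_k=\pm1$ is constant. But the tangent vector with
$\theta_1=-\theta_\NN\neq0$ in $v_1^\perp\cap v_\NN^\perp$, and all other
$\theta_n$ zero, has $\xi_k\neq0$. In the second case $\Ad h_2$ is the non
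trivial rotation by $2\pi(\mu_1+\mu_2)$ about $v_1$, so $g_1$ is a smooth
function of $h_2$. But the tangent vector with $\theta_1=-\theta_2\neq0$, and
all other $\theta_n$ zero, has $\xi_2=0$ and $\xi_1\neq0$. Both cases are
impossible, and (iii) is proved.

Together with sect.6, this shows that almost all initial data generate a
space-time foliated by maximal slices for all $t\in\mathbb R$. By
(\ref{bound}) the size $R$ of the system then grows at least as
$|t|^{1/\alpha}$ and at most as a power of $|t|$, so there are no bound
states. For two particles the criterion (ii) is sharp: the solution of sect.5
reaches $z'_2=0$ exactly when $\Im D=0$.

\end{document}
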